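\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\carn}{\hfill\rule{0.25cm}{0.25cm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}

\begin{document}
\title{A short proof of local equilibrium for totally asymmetric
$k$-step exclusion processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Guiol,
Ravishankar and Saada on conservation of local equilibrium for $k$-step
exclusion with a step initial profile. It needs neither the
classification of invariant measures nor Ces\`aro limits. One estimate
covers shocks, rarefaction fans and contact discontinuities, for every
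$k$ and all densities, and it gives a rate of convergence.
\end{abstract}

\section{Introduction and Notation}

Guiol (1999) introduced $k$-step exclusion as a conservative, finite
range relative of the long range exclusion process of Liggett (1980). We
consider its totally asymmetric version. Fix $k\geq1$ and let
${\bf X}:=\{0,1\}^{\Z}$. At rate one, each particle jumps to the first
empty site on its right if that site is within distance $k$. Thus, for a
cylinder function $f$,
\begin{equation}\label{gen}
L_kf(\eta)=\sum_{z<y\leq z+k}r_{z,y}(\eta)\,[f(\eta^{z,y})-f(\eta)],
\qquad r_{z,y}(\eta):=(1-\eta(y))\prod_{x=z}^{y-1}\eta(x),
\end{equation}
where $\eta^{z,y}$ is $\eta$ with the values at $z$ and $y$ interchanged.
We write $S_k(t)$ for the semigroup, $\tau_x\eta:=\eta(x+\cdot)$ for the
shift and $[\cdot]$ for the integer part. The product measure with density
$\lambda$ on $\{x\leq0\}$ and $\rho$ on $\{x>0\}$ is
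$\mu_{\lambda,\rho}$, and $\nu_\alpha:=\mu_{\alpha,\alpha}$. The letter
$C$ stands for constants depending only on $k$.

Guiol, Ravishankar \& Saada (1999) found, for $k=2$, the limit of the
process started from $\mu_{\lambda,\rho}$ and observed along a ray. Since
the flux has an inflection point, the answer comes in six cases. Their
proof follows Andjel \& Vares (1987). One extracts Ces\`aro limits, shows
that they are invariant and translation invariant, writes them as mixtures
of the $\nu_\alpha$ by a classification theorem, identifies the mixture,
and finally removes the time average. Bahadoran, Guiol, Ravishankar \&
Saada (2002, 2006) replaced the case analysis by a variational formula and
greatly extended the method; see their review (2017), and Saada, Sau \&
Shapira (2026) for a recent application. The classification of invariant
measures remains an ingredient of that method.

The proof below is direct. At any fixed time, $\Z$ splits into a few
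random intervals, on each of which the process is caught between two
stationary processes of nearby densities. This bounds the average current
in any long block. That bound says that few discrepancies with a suitable
stationary process can cross a given ray, and the theorem follows. Apart
from the graphical construction, the only outside tool is Doob's
inequality.

Several of the ideas are borrowed. The control of sign changes between
coupled configurations is due to Liggett (1976). Rezakhanlou (1991) used
it in hydrodynamics, and Guiol, Ravishankar \& Saada (1999) noted that it
adapts to $k$-step exclusion. The closest work to ours is Bahadoran,
Mountford, Ravishankar \& Saada (2020a), on disordered zero-range
processes. They read a random monotone density profile off the interfaces
with a family of reference processes, and use it to bound the current;
local equilibrium is treated in their companion paper (2020b). Lemma
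\ref{block} is a fixed time form of their idea. Ferrari (2018) also
compares with stationary processes across an interface, for $k=1$, and
locates the interface by a law of large numbers for a second class
particle. The mass balance along a ray, the monotonicity in space and the
use of step data with an intermediate density come from Andjel \& Vares
(1987). Our contribution is to combine these so as to reach pointwise local
equilibrium at once, without locating any interface and without first
proving convergence of the current or of the density profile.

Section 2 contains the result and its proof. Section 3 discusses the scope
of the argument.

\section{The hydrodynamic equation}

\subsection{The current and the flux}

The rate at which particles cross the bond $(0,1)$ is
\[
j(\eta):=\sum_{z\leq0<y\leq z+k}r_{z,y}(\eta),
\]
a function of the sites in $[-k,k]$. By (\ref{gen}), for any initial law,
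\begin{equation}\label{cons}
\frac{d}{dt}\,\E\,\eta_t(x)=\E\,j(\tau_{x-1}\eta_t)-\E\,j(\tau_x\eta_t).
\end{equation}
Exactly $n$ jumps of length $n$ cross a given bond, so the equilibrium
flux is
\[
G_k(\alpha):=\nu_\alpha(j)=\sum_{n=1}^k n\,\alpha^n(1-\alpha).
\]
The macroscopic counterpart of (\ref{cons}) is
$\partial_tu+\partial_xG_k(u)=0$.

\subsection{Hydrodynamics in the Riemann case}

\subsubsection{Notation and result}

For $a,b\in[0,1]$, let $K(a,b)$ be the closed interval with endpoints $a$
and $b$. For $w\in\R$, we call $\theta\in K(a,b)$ {\sl $w$-optimal for
$(a,b)$} if it maximizes
\[
\alpha\mapsto(a-b)\,\big(G_k(\alpha)-w\alpha\big)\qquad\mbox{over }K(a,b).
\]
This is the variational description of the entropy solution of the Riemann
problem used by Bahadoran, Guiol, Ravishankar \& Saada (2002). We shall
need only the definition.

\begin{theorem}\label{main}
Let $k\geq1$ and $\lambda,\rho\in[0,1]$. For each $w\in\R$, let $u(w)$ be
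$w$-optimal for $(\lambda,\rho)$. If $u$ is continuous at $v$, then
\begin{equation}\label{le}
\lim_{t\to\infty}\mu_{\lambda,\rho}\tau_{[vt]}S_k(t)=\nu_{u(v)}.
\end{equation}
\end{theorem}

For $k=2$ write $G(\alpha):=G_2(\alpha)=\alpha+\alpha^2-2\alpha^3$ and
$H:=G'$. The inverses of $H$ on $(-\infty,1/6)$ and on $(1/6,\infty)$ are
$h_1(v):=(1-\sqrt{7-6v})/6$ and $h_2(v):=(1+\sqrt{7-6v})/6$. Let
$S[\alpha;\rho]:=(G(\alpha)-G(\rho))/(\alpha-\rho)$, with
$S[\rho;\rho]:=H(\rho)$. Let $\rho^*:=(1-2\rho)/4$; the original paper
denotes this number by $\rho_*$ when $\rho>1/6$. Define the profiles
\[
\Sigma(v):=\begin{cases}
\lambda,& v\leq S[\lambda;\rho],\\
\rho,& v>S[\lambda;\rho],
\end{cases}
\qquad
F_{i,c}(v):=\begin{cases}
\lambda,& v\leq H(\lambda),\\
h_i(v),& H(\lambda)<v\leq H(c),\\
\rho,& v>H(c).
\end{cases}
\]
The main theorem of Guiol, Ravishankar \& Saada (1999) is the following
special case of Theorem \ref{main}.

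\begin{corollary}\label{six}
For $k=2$, the limit (\ref{le}) holds at every continuity point of the
function $u$ given by
\begin{center}
\begin{tabular}{llll}
Case 1. & $\lambda<\rho<1/6$: & $u=F_{1,\rho}$ & (rarefaction fan);\\
Case 2. & $\rho<\lambda<\rho^*$, $\rho<1/6$: & $u=\Sigma$ & (shock);\\
Case 3. & $\rho<\rho^*<\lambda$, $\rho<1/6$: & $u=F_{2,\rho^*}$ &
(contact discontinuity);\\
Case 4. & $1/6<\rho<\lambda$: & $u=F_{2,\rho}$ & (rarefaction fan);\\
Case 5. & $\rho^*<\lambda<\rho$, $\rho>1/6$: & $u=\Sigma$ & (shock);\\
Case 6. & $\lambda<\rho^*<\rho$, $\rho>1/6$: & $u=F_{1,\rho^*}$ &
(contact discontinuity).
\end{tabular}
\end{center}
\end{corollary}

\begin{remark}\rm
Theorem \ref{main} also covers the borderline values $\lambda=1/6$,
$\rho=1/6$ and $\lambda=\rho^*$, which are absent from the original
statement.
\end{remark}

\subsubsection{Proof of Theorem \ref{main}}

We realize all processes on one probability space, following Harris
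(1978). Each site $z$ carries an independent rate one Poisson clock. When
it rings, the particle at $z$, if any, moves to the first empty site of
$\{z+1,\dots,z+k\}$, if any. Given a time horizon $t$, call the bond
$(y,y+1)$ {\sl closed} if the clocks at $y-k+1,\dots,y$ are silent during
$[0,t]$. No update up to time $t$ involves both sides of a closed bond.
Bonds spaced $k$ apart are closed independently, each with probability
$e^{-kt}$. Hence $\Z$ is almost surely cut into finite pieces, each
evolving on its own through finitely many updates.

Let $(U_x)_{x\in\Z}$ be i.i.d.\ uniform on $(0,1)$ and independent of the
clocks. Denote by $\eta^{a,b}_t$ the process started from
\[
\eta_0^{a,b}(x):=1_{\{U_x\leq a\}}\ \ (x\leq0),\qquad
\eta_0^{a,b}(x):=1_{\{U_x\leq b\}}\ \ (x>0),
\]
and put $\xi^\alpha_t:=\eta_t^{\alpha,\alpha}$.

The law of $\xi_t^\alpha$ is $\nu_\alpha$ for all $t$ (Guiol (1999)). We
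recall the standard reason. On a large ring, a maximal cluster of $n$
particles accounts for $\min(n,k)$ transitions out of a configuration: one
of its last $\min(n,k)$ particles jumps to the next hole. It accounts for
as many transitions into the configuration: one of its first $\min(n,k)$
particles arrives from the preceding hole. All rates equal one and the
number of particles is conserved, so Bernoulli measures are invariant on
the ring. The closed bonds allow us to let the size of the ring go to
infinity.

\medskip
\noindent{\it First step: discrepancies of opposite signs do not cross.}

The {\sl word} of a pair $(\eta,\xi)$ is the sequence of signs of the
nonzero values of $\eta(x)-\xi(x)$, read from left to right.

\begin{lemma}\label{word}
For two processes driven by the same clocks, the word at time $t$ is
obtained from the word at time $0$ by deleting letters.
\end{lemma}

\noindent{\bf Proof:} It suffices to consider a single update, at $z$ say.
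Put $D:=\eta-\xi$. If neither configuration moves, or if both make the
same jump, $D$ is unchanged. Otherwise we may assume, by symmetry, that
$\eta$ makes a jump $z\to y$, while $\xi$ either stays put or makes a jump
$z\to y'$ with $y'>y$.

If $\xi(z)=0$, a $+$ moves from $z$ to $y$. In between we have $\eta=1$,
hence $D\geq0$.

If $\xi(z)=1$, then $\xi=1$ on $[z,y]$, so there is a $-$ at $y$. It moves
to $y'$ if $\xi$ jumps, and to $z$ if not. In between we have $\xi=1$,
hence $D\leq0$.

In both cases one letter moves without passing a letter of the opposite
sign. Either it lands on a site where $D=0$, and the word is unchanged, or
it lands on an opposite letter, and both disappear.\carn

\medskip
In particular the coupling preserves the order of configurations
(attractiveness). So $\xi_t^\alpha$ is nondecreasing in $\alpha$, and
\begin{equation}\label{close}
\P\big(\xi_t^\alpha(x)\neq\xi_t^\beta(x)\big)=|\alpha-\beta|.
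\end{equation}

\medskip
\noindent{\it Second step: block averages do not exceed the largest
equilibrium value.}

\begin{lemma}\label{block}
Let $f$ be a function of the sites in $[-k,k]$. For all $a,b\in[0,1]$, all
$t\geq0$ and every interval $W$ of $\ell\geq1$ sites,
\[
\frac1\ell\sum_{x\in W}\E\,f(\tau_x\eta_t^{a,b})\leq
\max_{\alpha\in K(a,b)}\nu_\alpha(f)+C\|f\|_\infty\,\ell^{-1/4}.
\]
\end{lemma}

\noindent{\bf Proof:} Assume $\|f\|_\infty\leq1$ and call the maximum
$\bar f$. We take $a\geq b$; when $a<b$, interchange $a$ with $b$ and left
with right in what follows. Put $m:=\lceil\ell^{1/4}\rceil$,
$\alpha_i:=b+i(a-b)/m$, $\xi^i:=\xi_t^{\alpha_i}$ for $0\leq i\leq m$, and
$\eta:=\eta_t^{a,b}$. Then $\xi^0\leq\eta\leq\xi^m$.

The sets $R_i:=\{x:\eta\leq\xi^i\mbox{ on }[x,\infty)\}$ are right
half-lines, possibly empty or equal to $\Z$. They increase with $i$, and
$R_m=\Z$. In the word of $(\eta_0^{a,b},\xi_0^{\alpha_i})$ no $-$ precedes
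a $+$. By Lemma \ref{word} the same is true of $(\eta,\xi^i)$, and
therefore $\eta\geq\xi^i$ outside $R_i$. Thus the intervals $I_1:=R_1$ and
$I_i:=R_i\setminus R_{i-1}$, $2\leq i\leq m$, partition $\Z$, and
\begin{equation}\label{sandwich}
\xi^{i-1}\leq\eta\leq\xi^i\quad\mbox{on }I_i.
\end{equation}

The intervals $J_i:=\{x\in W:[x-k,x+k]\subset I_i\}$ cover all but at most
$2km$ sites of $W$. The functions $p(\zeta):=2\sum_{|y|\leq k}\zeta(y)$
and $g:=f+p$ are nondecreasing, so (\ref{sandwich}) gives
\begin{equation}\label{gp}
f(\tau_x\eta)\leq g(\tau_x\xi^i)-p(\tau_x\xi^{i-1}),\qquad x\in J_i.
\end{equation}
Moreover
\[
\nu_{\alpha_i}(g)-\nu_{\alpha_{i-1}}(p)
=\nu_{\alpha_i}(f)+(4k+2)(\alpha_i-\alpha_{i-1})\leq\bar f+C/m.
\]
Since $J_i$ is random, we bound the fluctuations uniformly over all
intervals $J\subset W$. The law of $\xi^i$ is $\nu_{\alpha_i}$, so the
bounded variables $g(\tau_x\xi^i)$ are independent when $x$ runs through a
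residue class modulo $2k+1$. Doob's $L^2$ inequality, applied in each
class, yields
\[
\E\max_{J\subset W}\Big|\sum_{x\in J}
\big(g(\tau_x\xi^i)-\nu_{\alpha_i}(g)\big)\Big|\leq C\sqrt\ell,
\]
and likewise for $p$ and $\xi^{i-1}$. Summing (\ref{gp}) over $x$ and $i$,
we get
\[
\sum_{x\in W}\E\,f(\tau_x\eta)\leq\ell\bar f+C\big(m+\ell/m+m\sqrt\ell\big)
\leq\ell\bar f+C\ell^{3/4}.
\]
\carn

\medskip
\noindent{\it Third step: few discrepancies cross a ray.}

\begin{proposition}\label{ray}
Let $a,b\in[0,1]$, $w\in\R$, $t\geq0$, and let $\ell\geq1$ be an integer.
Assume that either

(i) $\theta=b$ and $x\geq wt+2\ell$, or\quad
(ii) $\theta=a$ and $x\leq wt-2\ell$.

\noindent If $\theta$ is $w$-optimal for $(a,b)$, then
\[
\P\big(\eta_t^{a,b}(x)\neq\xi_t^\theta(x)\big)\leq
C(1+|w|)\,t\,\ell^{-5/4}.
\]
\end{proposition}

\noindent{\bf Proof:} We may assume $a\neq b$. Let $\sigma$ be the sign of
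$a-b$, and let $\kappa:=1$ in case (i) and $\kappa:=-1$ in case (ii).
Write $\eta_s:=\eta_s^{a,b}$. The processes $\eta_s$ and $\xi_s^\theta$
are ordered, and their discrepancies have sign $\sigma\kappa$. The density
and the mean current of discrepancies are therefore
\begin{align*}
d_s(y)&:=\P\big(\eta_s(y)\neq\xi^\theta_s(y)\big)
=\sigma\kappa\,\big(\E\,\eta_s(y)-\theta\big),\\
q_s(y)&:=\sigma\kappa\,\big(\E\,j(\tau_y\eta_s)-G_k(\theta)\big),
\end{align*}
and (\ref{cons}) reads $\partial_sd_s(y)=q_s(y-1)-q_s(y)$.

Initially there is no discrepancy in $\{\kappa y>0\}$, and none passes a
closed bond before time $t$. Hence $d_s(y)$ and $q_s(y)$ decay
exponentially as $\kappa y\to+\infty$, uniformly in $s\leq t$. This
justifies the termwise differentiation and the summation by parts below.

We count the discrepancies beyond the ray of speed $w$, using a linear
cutoff of width $\ell$:
\[
M(s):=\sum_y\phi_s(y)\,d_s(y),\qquad
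\phi_s(y):=\min\Big\{1,\frac{(\kappa(y-ws))^+}{\ell}\Big\}.
\]
Then $M(0)=0$, $M$ is Lipschitz on $[0,t]$, and for almost every $s$
\[
M'(s)=\sum_y\Big[\big(\phi_s(y+1)-\phi_s(y)\big)\,q_s(y)
+\partial_s\phi_s(y)\,d_s(y)\Big].
\]
The interval $W_s:=\{y:0\leq\kappa(y-ws)<\ell\}$ has $\ell$ sites. For
almost every $s$ we have
$\partial_s\phi_s(y)=-(\kappa w/\ell)\,1_{W_s}(y)$. Also
$\phi_s(y+1)-\phi_s(y)=(\kappa/\ell)\,1_{W_s}(y)$, except at two sites at
most, where the error is at most $1/\ell$. Setting
$f(\zeta):=\sigma(j(\zeta)-w\zeta(0))$, we obtain
\[
M'(s)\leq\frac1\ell\sum_{y\in W_s}\E\,f(\tau_y\eta_s)-\nu_\theta(f)
+\frac C\ell.
\]
By hypothesis, $\nu_\alpha(f)=\sigma(G_k(\alpha)-w\alpha)$ attains its
maximum over $K(a,b)$ at $\theta$. Lemma \ref{block} thus gives
$M'(s)\leq C(1+|w|)\ell^{-1/4}$, and so
\begin{equation}\label{mass}
M(t)\leq C(1+|w|)\,t\,\ell^{-1/4}.
\end{equation}

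Finally, $\mu_{a,b}$ and $\mu_{a,b}\tau_1$ are stochastically ordered. By
attractiveness $\sigma\E\,\eta_t(y)$ is nonincreasing in $y$, that is,
$d_t(y)$ is nonincreasing in $\kappa y$. There are at least $\ell$ sites
$y$ with $\ell\leq\kappa(y-wt)\leq2\ell$, and at each of them
$\phi_t(y)=1$ and $d_t(y)\geq d_t(x)$. Hence $\ell\,d_t(x)\leq M(t)$, and
(\ref{mass}) concludes the proof.\carn

\medskip
\noindent{\it Conclusion.}

Let $0<\varepsilon\leq1$ and $\theta_\pm:=u(v\pm\varepsilon)$. Since
$\theta_\pm\in K(\lambda,\rho)$, attractiveness shows that
\begin{equation}\label{between}
\eta_t^{\lambda,\rho}\quad\mbox{lies between}\quad
\eta_t^{\lambda,\theta_-}\quad\mbox{and}\quad\eta_t^{\theta_+,\rho}.
\end{equation}
A maximizer over an interval is a maximizer over any subinterval
containing it, and $\lambda-\theta_-$, $\theta_+-\rho$ either vanish or
have the sign of $\lambda-\rho$. So $\theta_-$ is
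$(v-\varepsilon)$-optimal for $(\lambda,\theta_-)$, and $\theta_+$ is
$(v+\varepsilon)$-optimal for $(\theta_+,\rho)$.

Let $t\geq4/\varepsilon$ and $|x-vt|\leq\varepsilon t/2$. We apply
Proposition \ref{ray} with $\ell=[\varepsilon t/4]$, using (i) for the
first pair and (ii) for the second. It shows that
\[
\eta_t^{\lambda,\theta_-}(x)=\xi_t^{\theta_-}(x)\quad\mbox{and}\quad
\eta_t^{\theta_+,\rho}(x)=\xi_t^{\theta_+}(x)
\]
outside an event of probability at most
$C(1+|v|)\varepsilon^{-5/4}t^{-1/4}$. If in addition both
$\xi_t^{\theta_\pm}(x)$ equal $\xi_t^{u(v)}(x)$, then so does
$\eta_t^{\lambda,\rho}(x)$, by (\ref{between}). Hence, by (\ref{close}),
\begin{equation}\label{rate}
\P\big(\eta_t^{\lambda,\rho}(x)\neq\xi_t^{u(v)}(x)\big)\leq
\sum_\pm|u(v\pm\varepsilon)-u(v)|
+\frac{C(1+|v|)}{\varepsilon^{5/4}\,t^{1/4}}.
\end{equation}
Sum this over $x\in[vt]+A$, where $A\subset\Z$ is finite, and let
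$t\to\infty$ and then $\varepsilon\to0$. If $u$ is continuous at $v$, we
find that $\eta_t^{\lambda,\rho}$ and $\xi_t^{u(v)}$ agree on $[vt]+A$
with probability tending to one. As $\xi_t^{u(v)}$ has law $\nu_{u(v)}$,
this proves (\ref{le}).\carn

\subsubsection{Proof of Corollary \ref{six}}

Let $\sigma$ be the sign of $\lambda-\rho$ and let $v\in\R$. We must check
that the stated value $u(v)$ maximizes
$\psi(\alpha):=\sigma(G(\alpha)-v\alpha)$ over $K(\lambda,\rho)$.
Expanding both sides shows that
\[
S[\alpha;\rho]=H(\rho^*)-2(\alpha-\rho^*)^2.
\]
So the maximum $v_0$ of $S[\,\cdot\,;\rho]$ over $K(\lambda,\rho)$ is
attained at the point $c$ of that interval nearest to $\rho^*$. Note that
$\rho$ and $\rho^*$ lie on opposite sides of $1/6$. Thus $c=\rho$ in Cases
1 and 4, $c=\lambda$ in Cases 2 and 5, and $c=\rho^*$ in Cases 3 and 6. In
Cases 2 and 5 we have $v_0=S[\lambda;\rho]$, and in the others $v_0=H(c)$.
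For $\alpha\in K(\lambda,\rho)$,
\[
\psi(\alpha)-\psi(\rho)=|\alpha-\rho|\,(S[\alpha;\rho]-v)
\leq|\alpha-\rho|\,(v_0-v),
\]
with equality at $\alpha=c$. If $v>v_0$, it follows that $\rho$ is a
maximizer.

If $v\leq v_0$, it follows that $\psi\leq\psi(c)$ on $K(\rho,c)$, so it is
enough to maximize over $K(c,\lambda)$. In Cases 2 and 5 this interval is
$\{\lambda\}$. In Cases 1 and 6 it lies in $[0,1/6)$ and $\sigma=-1$,
while in Cases 3 and 4 it lies in $(1/6,1]$ and $\sigma=1$. In these four
cases $\psi$ is concave on $K(c,\lambda)$, with $\psi'=\sigma(H-v)$ and
$v\leq H(c)$. Its maximum is therefore at $\lambda$ if $v\leq H(\lambda)$,
and otherwise at the root of $H(\alpha)=v$ in $K(c,\lambda)$. That root is
$h_1(v)$ in Cases 1 and 6, and $h_2(v)$ in Cases 3 and 4.\carn

\section{Generalizations}

\noindent 1. Inequality (\ref{rate}) gives a speed of convergence. Suppose
that $u$ is Lipschitz near $v$. This holds at every continuity point in
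Corollary \ref{six}, because $H(c)<7/6$ whenever there is a fan. With
$\varepsilon=t^{-1/9}$, the right-hand side of (\ref{rate}) is
$O(t^{-1/9})$. Hence (\ref{le}) holds in total variation on windows of
$o(t^{1/9})$ consecutive sites around $[vt]$. We do not claim that this
exponent is optimal.

\bigskip
\noindent 2. The proof of Theorem \ref{main} uses three properties of the
dynamics: a translation invariant construction by conservative updates of
bounded range and rate, the invariance of the $\nu_\alpha$, and Lemma
\ref{word}. These properties survive reflection and superposition. So the
same proof applies when, for each $n\leq k$, $n$-step updates to the right
occur at rate $\beta_n$ and their mirror images at rate $\gamma_n$. The
flux is then $\sum_n(\beta_n-\gamma_n)G_n$, and the constants also depend
on the rates. On the other hand, Lemma \ref{word} fails if a particle may
jump over a hole: a jump of length two turns the word $+-$ of the pair
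$(100,010)$ into $-+$. For such models, and for general initial profiles,
we refer to Bahadoran, Guiol, Ravishankar \& Saada (2002, 2006).

\end{document}
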